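\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\ft{{\mathfrak t}}
\def\fh{{\mathfrak h}}
\def\cS{{\mathcal S}}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\sm{\smallsetminus}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title[Rigidity of K\"ahler complexity one spaces]{Equivariant Cohomological Rigidity\\ of K\"ahler Complexity One Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda showed that toric manifolds can be recovered from their equivariant
cohomology. Holm and Kessler raised the corresponding question for complexity one
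spaces, and with Tolman they answered it in dimension four. We treat all
dimensions. An isomorphism between the integral equivariant cohomology algebras of
two K\"ahler complexity one spaces is induced by an equivariant homeomorphism
whenever it preserves the equivariant first Chern class. If the spaces are tall, or
do not resemble a product at some vertex of the moment polytope, then every
isomorphism is so induced. The K\"ahler hypothesis is needed in every dimension
from six on: without it, one algebra can belong to infinitely many homotopy types.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T$ of dimension $n-1\geq 1$ act effectively on a closed connected
symplectic manifold $(M^{2n},\omega)$, with momentum map $\Phi\colon M\to\ft^*$.
Such an $M$ is a {\bf complexity one space}. Its reduced spaces $\Phi^{-1}(x)/T$,
for $x$ in the polytope $\Delta=\Phi(M)$, are surfaces or points. The space is
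{\bf tall} if all of them are surfaces, which is always so when the surfaces have
positive genus. It is {\bf K\"ahler} if it has an invariant complex structure
compatible with $\omega$. Every smooth projective $n$-fold with an effective action
of $(\C^\times)^{n-1}$ is an example.

For toric manifolds, the $H^*(BT;\Z)$-algebra $H_T^*(M;\Z)$ determines the
equivariant homeomorphism type, and together with the equivariant Chern class
$c_1^T$ it determines the variety. This is due to Masuda \cite{Masuda}; see also
\cite[\S1]{HKT}. Ordinary cohomology does not even determine the homotopy type
\cite{FGIL}. Holm and Kessler \cite{HK} computed the equivariant cohomology of
complexity one spaces, and asked how much geometry it records, with Masuda's theorem
as the model.

In dimension four, where all complexity one spaces are K\"ahler \cite{Karshon}, the
answer is known. Building on \cite{HK2}, Holm, Kessler and Tolman \cite{HKT} proved
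that every algebra isomorphism comes from an equivariant diffeomorphism. In
dimension six, Goertsches, Konstantis and Zoller \cite{GKZ6} recover the equivariant
homeomorphism type of a simply connected GKM manifold from its graph, under
restrictions on the finite stabilizers. In dimension eight, the same authors
\cite{GKZ} found two Hamiltonian GKM actions of $T^3$ with the same x-ray on
manifolds that are not homotopy equivalent. So some hypothesis is needed in higher
dimensions. Our first main result shows that a K\"ahler structure serves this
purpose. It makes no assumption on the dimension, the genus, or the stabilizers.

To state it we need one more term. An {\bf isotropy submanifold} is a component of
$M^H$ for a closed subgroup $H\subset T$. Take a point $p$ over a vertex of $\Delta$
and split $T_pM$ into $n$ weight lines. Join two lines if their sum is tangent to a
four-dimensional isotropy submanifold with $b_2\neq2$. We call $M$
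{\bf indecomposable} if the resulting graph is connected for at least one vertex.
The Grassmannian of planes in $\C^4$ is an example. In dimension four the condition
says that $b_2(M)\neq 2$.

\begin{Theorem}\label{thm:main}
Let $M$ and $M'$ be K\"ahler complexity one $T$-spaces, and let
$$\varphi\colon H_T^*(M';\Z)\to H_T^*(M;\Z)$$
be an isomorphism of graded $H^*(BT;\Z)$-algebras. Then $\varphi$ is induced by an
equivariant homeomorphism $M\to M'$ in each of the following cases.
\begin{enumerate}
\item[(A)] The space $M$ is tall.
\item[(B)] The space $M$ is indecomposable.
\item[(C)] The space $M$ is arbitrary, and $\varphi(c_1^T(M'))=c_1^T(M)$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(D)] The K\"ahler complexity one spaces with any given equivariant cohomology
algebra fall into finitely many equivariant homeomorphism types.
\item[(E)] If $M$ is tall and $\varphi\otimes\R$ takes $[\omega'-\Phi']$ to
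$[\omega-\Phi]$, then $M$ and $M'$ are equivariantly symplectomorphic.
\end{enumerate}
\end{Theorem}

Parts (A)--(D) follow from Theorem~\ref{thm:polytopal}, which realizes every
isomorphism that matches the facets of the two moment polytopes. Two things are not
proved here. We do not show that the homeomorphisms can be made smooth. We also do
not treat isomorphisms that fail to match the facets. These can occur only if $M$ is
neither tall nor indecomposable, and in dimension four they reverse the orientation.

The proof has three stages. Congruences between the restrictions of classes to fixed
points recover the isotropy submanifolds, and the weights up to sign
(Section~\ref{se:coh}). A homeomorphism $M/T\to M'/T$ that respects these data lifts
to the manifolds as soon as it has the right degree (Section~\ref{se:lift}). The
main task is to construct that homeomorphism (Section~\ref{se:proof}). The complex
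structure places the singular orbits in finitely many slices of $M/T$, and each
slice is a copy of $\Delta$ cut into convex regions. The isotropy data show the
walls between regions, but in general not the regions themselves. We prove that
corresponding slices are nevertheless combinatorially equivalent, up to reflecting a
single slab. The reflection is then undone by a half turn in $M/T$. This move is a
higher-dimensional, topological form of the partial flip of \cite{HKT}.

The second main result shows that without a K\"ahler structure, rigidity fails in
the first dimension not covered by \cite{HKT}, and that finiteness fails with it.

\begin{Theorem}\label{thm:counter}
For every $n\geq3$ there are infinitely many tall complexity one spaces of dimension
$2n$, with connected stabilizers, such that:
\begin{enumerate}
\item[(A)] one of them is K\"ahler;
\item[(B)] their integral equivariant cohomology algebras are isomorphic, by maps
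that preserve $[\omega-\Phi]$ and all equivariant Chern classes;
\item[(C)] no two of them are homotopy equivalent, even non-equivariantly.
\end{enumerate}
\end{Theorem}

These spaces come from the existence theorem of Karshon and Tolman \cite{KT14}, and
are modeled on a six-dimensional example given there. Part (B) is an application of
the description in \cite{HK}. The new point is Part (C), for which we use cup
products with local coefficients.

\section{Complexity one spaces and their quotients}\label{se:quot}

Let $M$ be a complexity one space, and put $Q=M/T$ and $d=\dim T=n-1$.

\begin{noTitle}\label{models}
{\bf Local models.}
We recall some consequences of the local normal form; see \cite{KT01}. Near an orbit
whose stabilizer $H$ has dimension $m$, the space $M$ is modeled on
$T\times_H\C^{m+1}\times\fh^0$. The group $H$ acts on $\C^{m+1}$ as the kernel of a
character $z^\xi$ of $(S^1)^{m+1}$, where $\xi\in\Z^{m+1}$ is non-zero and is unique
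up to sign. Up to scale, the only linear relation among the weights
$\alpha_i\in\fh^*$ is $\sum\xi_i\alpha_i=0$. The orbit is {\bf singular} if
$\sum|\xi_i|\geq2$, and {\bf short} if $\xi$ has entries of both signs. We write
$K\subset Q$ for the set of singular orbits. For a set $S$ of indices, put
$$V_S=\{z \mid z_i=0\text{ for }i\in S\},\qquad w(S)=\sum_{i\in S}|\xi_i|.$$
An orbit on which exactly the coordinates in $S$ vanish is singular if and only if
$w(S)\geq2$, and then its own vector is $\xi|_S$.

At a fixed point the $n$ weights generate the weight lattice, and $\xi$ is
primitive. A fixed component is either an isolated point, which is singular, or a
surface over a vertex of $\Delta$, whose normal weights form a basis of the lattice.
An isolated fixed point lies over a vertex exactly if it is short.

Every isotropy submanifold $N$ contains a fixed point, near which it is $V_S$ for
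some $S$ with $w(S)\neq1$. All such $S$ occur. If $w(S)=0$, then $N$ has complexity
one, has connected generic stabilizer, and is the preimage of a face of $\Delta$. If
$w(S)\geq2$, then $N$ is toric, and $\Phi$ identifies $N/T$ with a simple polytope.
We call these polytopes {\bf cells}. Faces of cells are cells, and the relative
interiors of the cells partition $K$. A cell is a {\bf sheet} if $S=\{i\}$, and a
{\bf wall} if $S=\{i,j\}$ with $\xi_i\xi_j\neq0$. The preimages of the facets of
$\Delta$ are of two kinds:
\begin{equation}\label{eq:facets}
V_{\{i\}}\ \text{ with }\xi_i=0,\qquad\text{and}\qquad
V_{\{i,j\}}\ \text{ with }\xi_i\xi_j<0 .
\end{equation}
\end{noTitle}

\begin{Theorem}[Karshon--Tolman \cite{KT01,KT20}]\label{thm:quotient}
The image $B\subset\Delta$ of the short orbits is a union of facets, and over each
point of $B$ there is a single orbit. Over $\Delta\sm B$, the map $Q\to\Delta$ is a
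trivial bundle whose fiber is a closed connected oriented surface $\Sigma$. If
$B\neq\emptyset$, then $\Sigma$ is a sphere.
\end{Theorem}

Any trivialization therefore identifies $Q$ with the quotient of
$\Delta\times\Sigma$ in which $\{x\}\times\Sigma$ is collapsed for each $x\in B$. We
regard $B$ as a subset of $Q$ too. We orient $Q$ by a fixed orientation of $\ft^*$
and the symplectic orientation of $\Sigma$. A {\bf page} is a connected component of
$K\sm B$.

Charton, Kessler and Tolman \cite{CKT} showed that K\"ahler complexity one spaces
have trivial paintings. We prove this in the form that we need. It is our only use
of the complex structure.

\begin{Proposition}\label{prop:flat}
If $M$ is K\"ahler, the trivialization can be chosen so that each page $C$ lies in
$(\Delta\sm B)\times\{y_C\}$, and the points $y_C\in\Sigma$ are distinct.
\end{Proposition}

\begin{proof}
Take an orbit over $x_0\notin B$, and choose $\xi\geq0$. By the holomorphic slice
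theorem \cite{Sjamaar}, a neighborhood of the orbit is biholomorphic to an open
subset of $T_\C\times_{H_\C}\C^{m+1}$, and $P=z^\xi$ is a local holomorphic
coordinate on the reduced surface at $x_0$. Every invariant holomorphic function
near the orbit is a power series in $P$.

The function $P$ is also holomorphic on the nearby reduced surfaces. By
Theorem~\ref{thm:quotient} and the argument principle, it takes each small value
exactly once on a small disc in each of them. Hence $(\Phi,P)$ is a chart on $Q$
with values in $\Delta\times\C$. The transition maps between these charts are locally
of the form $(x,u)\mapsto(x,g(u))$. So the level sets of the functions $P$ fit
together into a foliation of $Q\sm B$ transverse to the fibers. The fibers are
compact, so each leaf is a covering of the convex set $\Delta\sm B$. The leaves thus
define a trivialization. In each chart the singular orbits lie in $\{P=0\}$, so each
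page lies in one leaf.

Two pages in the same leaf have disjoint closed images in $\Delta\sm B$. We move one
of them to a nearby unused point of $\Sigma$ by an isotopy of $\Sigma$, run for a
time that depends continuously on $x\in\Delta\sm B$. Repeating this separates all
the pages.
\end{proof}

The map $\Phi$ is now injective on the closure $\ol C$ of each page, and we identify
$\ol C$ with its image. The convex functions in the next lemma are familiar from the
theory of divisorial polytopes \cite{IS}.

\begin{Lemma}\label{le:subdivision}
Let $M$ be K\"ahler and let $C$ be a page. There is a convex piecewise affine
function $g$ on $\Delta$ whose maximal domains of linearity, called {\bf regions},
define a subdivision $\cS_C$ of $\Delta$ with the following properties.
\begin{enumerate}
\item The cells in $\ol C$ and the faces of $\Delta$ in $B$ are faces of $\cS_C$. The
vertices of $\cS_C$ are those of $\Delta$ and those of $\ol C$. A point outside
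$\ol C$ lies in only one region.
\item At a vertex $p$ of $\ol C$, choose the sign of $\xi$ suitably. Then the cells
through $p$ that meet $C$ are given by the $V_S$ with $w(S)\geq2$ and $\xi|_S\geq0$.
The regions containing $p$ agree near $p$ with the simplicial cones
$\Phi(V_{\{i\}})$, one for each $i$ with $\xi_i>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the model at an orbit $x\in\ol C$. The singular orbits in it that are not
short have $\xi|_S\geq0$ or $\xi|_S\leq0$. Each of these two sets is empty or
connected. If both are non-empty, the relation among the weights shows that their
moment images meet, so they do not both lie in $C$. Choose the sign of $\xi$ so that
$C$ is locally the first set.

For small $v\in\ft^*$, write $v|_\fh=\sum s_i\alpha_i$. The vector $s$ is unique
modulo $\R\xi$. Choose a linear form $\ell$ with $\ell(\xi)=1$, and put
$$g_x(x+v)=\ell(s)-\min_{\xi_i>0}\ s_i/\xi_i .$$
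This function is well defined and convex. Within the moment cone, the index $i$
attains the minimum exactly on the image of $\{z_i=0\}$. For $x\notin\ol C$, put
$g_x=0$ near $x$. Passing to a nearby orbit in $\ol C$ replaces $\xi$ by some
$\xi|_S$, and off $\ol C$ only one index attains the minimum. Hence the functions
$g_x$ differ locally by affine functions. As $\Delta$ is simply connected, they patch
to a function $g$ after adding affine functions. It is locally convex, and so convex.

Assertion (2) is now clear. For (1), note that up to an affine function, $g_x$ is
invariant under translation by $\fh^0$, which is the direction of the cell whose
relative interior contains $x$.
\end{proof}

\section{Equivariant cohomology}\label{se:coh}

In this section and the next, $M$ and $M'$ are any complexity one $T$-spaces, and
$\varphi$ is an isomorphism as in Theorem~\ref{thm:main}. Put $R=H^*(BT;\Z)$. This
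is a polynomial ring over $\Z$, and we view weights as its elements of degree two.
We use the following facts from Morse theory \cite[\S\S5--6]{HK}. The $R$-module
$H_T^*(M;\Z)$ is free and isomorphic to $H^*(M;\Z)\otimes R$. It injects into
$H_T^*(M^T;\Z)$. If $F$ is a fixed surface, then $F$ is the minimum of a generic
component of $\Phi$, so the restriction to $H_T^*(F;\Z)$ is onto, and is bijective in
degree one.

\begin{Proposition}\label{prop:data}
The isomorphism $\varphi$ determines a sign $\eta$ and a bijection $F\mapsto F'$ from
the fixed components of $M$ to those of $M'$, with the following properties.
\begin{enumerate}
\item For each $F$, the map $\varphi$ restricts to an isomorphism
$H_T^*(F';\Z)\to H_T^*(F;\Z)$, which is the $R$-linear extension of a ring
isomorphism $\varphi_F\colon H^*(F';\Z)\to H^*(F;\Z)$.
\item The weights at $F$ and $F'$ can be numbered so that $\alpha_i'=\eps_i\alpha_i$,
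with signs satisfying $\eps_1\cdots\eps_n=\eta$. If $F$ is a surface, the sign
attached to the zero weight is by definition the degree $s_F$ of $\varphi_F$. In
that case the degrees of the normal line bundles satisfy $k_i'=s_F\eps_ik_i$.
\item For every closed subgroup $H$, two fixed components lie in the same component
of $M^H$ exactly if their partners lie in the same component of $(M')^H$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Tensor with the fraction field of $R$. By the localization theorem, $H_T^*(M)$
becomes a product of local rings, one for each fixed component. The map $\varphi$
matches these factors, and this defines the bijection. Part (1) follows, because
restriction to $F$ is onto and $H^2(F)$ is the set of nilpotent elements of
$H_T^2(F)$. In particular $\ev_F\circ\varphi=\ev_{F'}$, where
$\ev_F\colon H_T^*(M;\Z)\to R$ is restriction to a point of $F$.

The $R$-linear maps $H_T^*(M;\Z)\to R$ of degree $-2n$ form an infinite cyclic group,
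generated by integration. So $\int_M\varphi(a)=\eta\int_{M'}a$ for a sign $\eta$. By
the ABBV formula \cite{AB,BV}, the equivariant Euler classes of the normal bundles
satisfy
\begin{equation}\label{eq:euler}
e(p')=\eta\,e(p),\qquad \varphi_F(e(F'))=\eta s_F\,e(F)
\end{equation}
at isolated points $p$ and surfaces $F$. At a surface the normal weights form a
basis. The components of \eqref{eq:euler} in $H^0(F)\otimes R$ give the assertion
about weights, by unique factorization. The components in $H^2(F)\otimes R$ then give
$s_F\sum k_i'/\alpha_i'=\sum k_i/\alpha_i$. This proves (2) for surfaces.

Now let $p$ be isolated. We use the following observation.
\begin{enumerate}
\item[($*$)] Suppose that a prime element $\varpi$ of $R$ divides exactly one weight
$\alpha$ at $p$. Then the component of $M^{\ker\alpha}$ through $p$ is a sphere. Its
other pole $q$ is the only fixed component besides $p$ with
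$\ev_q\equiv\ev_p\pmod\varpi$.
\end{enumerate}
Indeed, no other weight lies in $\Z\alpha$, so the component is a sphere. The
restrictions of a class to its poles are congruent modulo $\alpha$. The equivariant
Poincar\'e dual of the sphere vanishes at all other fixed components, while at $p$ it
is, up to sign, the product of the other weights, which is prime to $\varpi$.

By \eqref{eq:euler}, the weights at $p$ and $p'$ span the same lines, with the same
multiplicities. A prime number $\ell$ divides at most one weight at $p$, since the
$n$ weights generate a lattice of rank $n-1$. The same holds at $p'$, and
\eqref{eq:euler} shows that the exponents of $\ell$ agree. It remains to see which
weight $\ell$ divides. Let $q_\ell$ be the pole given by ($*$). Its partner is the
pole given by ($*$) in $M'$. The differences $\ev_p(a)-\ev_{q_\ell}(a)$, for $a$ of
degree two, span the line of the weight in question; they are not all zero, since
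$\Phi(p)\neq\Phi(q_\ell)$. So this line is the same for $p$ and $p'$.

A line contains at most two weights. Suppose it contains $a\beta$ and $b\beta$, where
$\beta$ is primitive and $a,b$ are coprime. We claim that two primes $\ell_1,\ell_2$
dividing $ab$ divide the same weight exactly if $q_{\ell_1}=q_{\ell_2}$. Otherwise
$|a|,|b|\geq 2$, and the spheres with weights $a\beta$ and $b\beta$ share both poles.
They lie in a four-dimensional component of $M^{\ker\beta}$. Comparing their normal
weights there at the two poles gives $a\mid2b$ and $b\mid2a$, which is impossible.
The claim applies equally to $p'$, and (2) follows.

For (3), let $N$ be a component of $M^H$. By symmetry it is enough to show that the
partners of the fixed components in $N$ lie in one component of $(M')^H$. We may
enlarge $H$ to the generic stabilizer of $N$. If $N$ has complexity one, $H$ is
connected. For connected $H$, two fixed components lie in the same component of $M^H$
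exactly if their maps $\ev$ agree after restriction to $H^*(BH)$, as the Poincar\'e
dual of the component shows. This condition is preserved by $\varphi$. If $N$ is
toric, its fixed points are connected by spheres that are isotropy submanifolds. No
other weight at a pole of such a sphere is an integer multiple of the tangent weight
$\alpha$. So ($*$) applies, with $\varpi$ either the primitive vector along $\alpha$
or a prime number. The partners of the poles are therefore joined by a sphere with
weight $\pm\alpha$, and $H$ fixes that sphere.
\end{proof}

We obtain a bijection $N\mapsto N'$ between isotropy submanifolds. It preserves
inclusions, dimensions and generic stabilizers, and hence cells, sheets and walls. At
an isolated fixed point, $\xi'=\pm(\eps_i\xi_i)$. The matching of weights there is
unique unless two weights agree up to sign. This happens exactly if $\xi$ has two
non-zero entries and both are $\pm1$. We then call the point a {\bf Hopf point}.

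Corresponding cells $Z$ and $Z'$ are combinatorially equivalent, and corresponding
faces are parallel. Give each facet of $Z$ the sign that compares its inward normal
with that of its partner. Give each edge the sign that compares its direction with
that of its partner; this is the sign $\eps_i$ of its weight at either end. An edge
that leaves a facet has the sign of that facet. A face-preserving homeomorphism
$Z\to Z'$ has degree $\prod\eps_i$, the product being over the edges at any one
vertex.

\begin{Lemma}\label{le:product}
A two-dimensional cell with edges of both signs is a quadrilateral. In any cell, two
facets of opposite signs intersect.
\end{Lemma}

\begin{proof}
The two edges adjacent to a given edge of a polygon have the same sign. So if both
signs occur, they alternate, and each angle $\theta$ of $Z$ becomes the angle
$\pi-\theta$ of $Z'$. The two angle sums are equal only for a quadrilateral.

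Now take an edge path from a positive facet to a negative one. Using the
quadrilaterals, rearrange it so that all its negative edges come first. A negative
edge cannot leave a positive facet, and a positive edge cannot leave a negative
facet. So the vertex between the two parts of the path lies in both facets.
\end{proof}

We call $\varphi$ {\bf polytopal} if $N\mapsto N'$ restricts to a bijection between
the preimages of the facets of $\Delta$ and those of $\Delta'$. It then induces a
combinatorial equivalence $\Delta\to\Delta'$ that takes $B$ to $B'$. By
\eqref{eq:facets}, $\varphi$ is polytopal if and only if the following holds.
\begin{enumerate}
\item[(P)] At each isolated fixed point $p$, the signs $\eps_i$ with $\xi_i\neq0$
have a common value $\eps(p)$.
\end{enumerate}

\section{Lifting homeomorphisms of the quotient}\label{se:lift}

For smooth maps that lift locally, the obstruction to a global lift was identified by
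Haefliger and Salem \cite{HS}. We follow their idea, but our maps are only continuous
and local lifts are not given in advance.

\begin{Proposition}\label{prop:lift}
Let $h\colon Q\to Q'$ be a homeomorphism of degree $\eta$ that takes $N/T$ onto
$N'/T$ for every isotropy submanifold $N$. Then $h$ is covered by an equivariant
homeomorphism $M\to M'$.
\end{Proposition}

\begin{proof}
The map $h$ preserves stabilizers. So any continuous equivariant map covering $h$ is
bijective, and hence a homeomorphism. Let $Q_0\subset Q$ be the set of orbits with
finite stabilizer. It is the complement of the walls in
$(\operatorname{int}\Delta)\times\Sigma$.

\smallskip\noindent{\bf Step 1: local lifts over $Q_0$.}
Near a free orbit there is nothing to prove. Consider an interior point of a sheet,
which is $V_{\{i\}}$ at one of its vertices. The model is $T\times_H\C\times\ft^*$,
where the cyclic group $H$ acts by $\chi=\alpha_i|_H$. In $M'$ it acts by
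$\chi^{\eps_i}$. The degree of $h$ along the sheet is $\prod_{j\neq i}\eps_j$, so its
degree on a linking circle is $\eta\prod_{j\neq i}\eps_j=\eps_i$. Hence $h$ lifts
locally to an $H$-equivariant map of the branched covers $\C\times\ft^*$. This
induces a local lift to $M$.

Two local lifts differ on the free orbits by a $T$-valued function. The projection of
this function to $T/H$ extends continuously over the sheet. Since $T\to T/H$ is a
covering and the sheet does not locally separate, the function itself extends. So the
local lifts are the local sections of a principal $T$-bundle on $Q_0$. Let
$o\in H^2(Q_0;\pi_1T)$ be its Chern class.

\smallskip\noindent{\bf Step 2: the class $o$ vanishes.}
Dividing by a finite subgroup of $T$ that contains all finite stabilizers turns
$M|_{Q_0}$ into a principal bundle, with a real Chern class $c\in H^2(Q_0;\ft)$. The
real image of $o$ is $h^*c'-c$. The walls have codimension three. So
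$H_1(Q_0)=H_1(\Sigma)$ is free, and $H_2(Q_0)$ is generated by the spheres linking
the walls and by any one fiber $\{x\}\times\Sigma$ in $Q_0$. It is therefore enough
to compare $c$ and $h^*c'$ on these classes.

Let $Z$ be a wall, equal to $V_{\{i,j\}}$ at a vertex. Let $H$ be its generic
stabilizer and let $\zeta$ span $\fh$. The linking sphere is $S^3/H$. Give the normal
space $\C^2$ the complex structure in which both weights of $\zeta$ are positive, and
orient $S^3/H$ as the resulting complex curve. With this orientation, the value of
$c$ on $S^3/H$ depends only on $\zeta$ and the real normal representation of $H$. It
is thus the same for $M$ and $M'$. The orientation of $\C^2$ just chosen differs from
the symplectic one by the sign of
$\langle\alpha_i,\zeta\rangle\langle\alpha_j,\zeta\rangle$, and this sign changes by
$\eps_i\eps_j$ on passing to $M'$. The degree of $h$ along $Z$ is
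$\prod_{l\neq i,j}\eps_l$. So the degree of $h$ on the linking sphere is
$$\eta\cdot\eps_i\eps_j\cdot\prod_{l\neq i,j}\eps_l=1,$$
and $c$ and $h^*c'$ agree on it.

This argument also covers the walls in $B$. If $B\neq\emptyset$, a fiber near such a
wall is its linking sphere, and we are done. If $B=\emptyset$, take a fiber near a
fixed surface $F$. There $\langle\alpha_i,c\rangle$ is the Chern class of the $i$th
normal line bundle, up to a universal sign. The degree of $h$ on $F$ is $\eta$ times
the product of the normal signs, which is $s_F$. So the required equality is
$k_i'=s_F\eps_ik_i$, from Proposition~\ref{prop:data}. Hence $o=0$, and $h$ lifts
over $Q_0$.

\smallskip\noindent{\bf Step 3: extension.}
We add the remaining orbit type strata in order of decreasing dimension. Suppose that
$f$ is a lift over the open set $O$, and let $X$ be the next stratum, with stabilizer
$H$. The link of $X$ is either a simplex, or $S^{2m+1}/H$ with $m\geq1$. So points of
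$X$ have arbitrarily small neighborhoods $U$ for which $U\sm X$ is connected and
$H^1(U\sm X;\Z)=0$. Cover $X$ by such sets $U_a$, small enough that the slice theorem
gives equivariant maps
$$r_a\colon M|_{U_a}\to T/H,\qquad r_a'\colon M'|_{h(U_a)}\to T/H .$$
Fix a complement to $\fh$ in $\ft$. On $U_a\sm X$ we can write
$(r_a'\circ f)/r_a=\exp\theta_a$, with $\theta_a$ continuous and valued in this
complement. The function $\exp(\theta_a-\theta_b)$ does not depend on $f$, and is
continuous on all of $U_a\cap U_b$. Hence $\theta_a-\theta_b$ extends continuously
over $X\cap U_a\cap U_b$.

Choose a locally finite family of cutoff functions $\rho_a$ on $O\cup X$, supported
in the $U_a$, with sum $1$ near $X$. Replace $f$ by
$\exp(-\sum\rho_a\theta_a)\cdot f$. Near $X\cap U_b$ we now have
$$(r_b'\circ f)/r_b=\exp\sum_a\rho_a(\theta_b-\theta_a),$$
so $r_b'\circ f$ extends continuously over $X\cap U_b$. A point of $M'$ over
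$h(X\cap U_b)$ is determined by its orbit and its image under $r_b'$. Since $M'$ is
compact, it follows that $f$ extends continuously over $X$.
\end{proof}

\section{Rigidity of K\"ahler complexity one spaces: Proof of Theorem~\ref{thm:main}}
\label{se:proof}

\begin{Theorem}\label{thm:polytopal}
If $M$ and $M'$ are K\"ahler, then every polytopal isomorphism $\varphi$ is induced
by an equivariant homeomorphism.
\end{Theorem}

We will often use {\bf coning}. If two polytopal complexes are combinatorially
equivalent, a face-preserving homeomorphism between corresponding subcomplexes
extends to the whole complexes, one face at a time. By the Alexander trick, any two
extensions are isotopic through such extensions.

Assume the hypotheses of Theorem~\ref{thm:polytopal}. Fix trivializations as in
Proposition~\ref{prop:flat}, and a face-preserving homeomorphism
$h_0\colon\Delta\to\Delta'$. The cells in $B$ correspond to the cells in $B'$, so
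pages correspond to pages. In the next three lemmas, $C$ and $C'$ are corresponding
pages.

\begin{Lemma}\label{le:regions}
There is a bijection $D\mapsto D'$ from the regions of $\cS_C$ to those of
$\cS_{C'}$ with the following property. For a suitable matching of the weights at
each vertex $p$ of $\ol C$, it takes the $i$th region at $p$ to the $i$th region at
$p'$.
\end{Lemma}

\begin{proof}
We first arrange that $\eps(p)$ is constant along each wall $Z$ of $C$. The generic
stabilizer of $Z$ is the kernel of $z_1^az_2^b$ with $a,b>0$. Its complex normal
representation along $Z'$ is the one along $Z$ if $\eps(p)=1$, and the conjugate one
if $\eps(p)=-1$. These two representations differ unless $a=b=1$. So only that case
needs attention.

Let $a=b=1$, and let $p$ be a vertex of $Z$ that is not a Hopf point. Then
$Z=V_{\{i,j\}}$ at $p$, and $\xi_l\neq0$ for a third index $l$. Consider the facet
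$V_{\{i,j,l\}}$ of $Z$. None of its vertices $q$ is a Hopf point, and by (P) its sign
is $\eps(q)$ for each of them. By Lemma~\ref{le:product}, two such facets cannot have
opposite signs. So $\eps$ is constant on the vertices of $Z$ that are not Hopf
points. A Hopf point in $\ol C$ has two weights $\alpha,-\alpha$, and lies in one
wall and no sheet. Changing the matching of these two weights reverses $\eps(p)$. We
use this freedom to make $\eps$ constant along $Z$.

At each vertex $p$ of $\ol C$, Lemma~\ref{le:subdivision} now gives a bijection from
the regions at $p$ to those at $p'$. We must show that the image of a region $D$ does
not depend on $p$. If $D$ is a sheet, its image is the corresponding sheet. Suppose
it is not. Then every vertex of $\ol C$ in $D$ lies on a wall $Z\subset D$. The
hyperplanes spanned by $Z$ and $Z'$ are parallel. The image of $D$ is the region next
to $Z'$ on the same side as $D$ if $\eps=1$, and on the opposite side if $\eps=-1$.
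So it is the same for all vertices of $Z$.

It remains to see that the union of the walls of $D$ is connected. The convex set
$\Delta\sm B$ is covered by two closed subsets: $D\sm B$, and the union of the other
regions with $B$ removed. The first is convex. The second is connected, since it
contains $C$ and every region meets $C$. By the Mayer--Vietoris sequence their
intersection is connected, and it is dense in the union of the walls of $D$. So
$D\mapsto D'$ is well defined. Exchanging $M$ and $M'$ gives its inverse.
\end{proof}

This bijection need not respect the positions of the vertices of $\Delta$. However,
it can fail to do so in only one way.

\begin{Lemma}\label{le:dichotomy}
One of the following holds.
\begin{enumerate}
\item The bijections of vertices, regions and facets define a combinatorial
equivalence $\cS_C\to\cS_{C'}$.
\item The set $\ol C$ misses $B$ and the vertices of $\Delta$. These vertices are
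partitioned into non-empty sets $A_1\subset D_1$ and $A_2\subset D_2$, for two
distinct regions $D_1,D_2$, and $A_1'\subset D_2'$ and $A_2'\subset D_1'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every face of $\cS_C$ is an intersection of regions and facets of $\Delta$. So its
face poset is determined by the incidences of its vertices with the regions and the
facets. Incidences with facets are preserved, since $\varphi$ is polytopal. Call a
vertex of $\cS_C$ {\bf good} if its incidences with regions are preserved. The
vertices of $\ol C$ are good by Lemma~\ref{le:regions}. For any other vertex $v$, let
$D(v)$ be the region containing $v$, and let $D^*(v)$ be the region whose partner
contains $v'$. Then $v$ is good exactly if $D(v)=D^*(v)$.

Let $e$ be an edge of $\Delta$ with ends $u$ and $v$. Suppose first that $\cS_C$ does
not subdivide $e$, so that $\cS_{C'}$ does not subdivide $e'$. If neither end is in
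$\ol C$, the pair $(D,D^*)$ is the same at both ends. Suppose that $u\in\ol C$ and
$v\notin\ol C$. Then $D(v)$ is the $i$th region at $u$ for some $i$, and $e$ points
along a weight $\alpha_j$ with $j\neq i$. By \eqref{eq:facets} and (P), the edge $e'$
points along $\alpha_j'$. So it lies in $D(v)'$, and both ends are good.

Now suppose that $e$ is cut into segments, which lie in the distinct regions
$G_0,\dots,G_k$ in order from $u$ to $v$, with $k\geq1$. At each dividing point the
moment cone contains exactly one line. So $\xi$ has two non-zero entries there, and
the point lies in exactly two regions. The dividing points are good. Hence the
regions along $e'$ are $G_0',\dots,G_k'$, in the same order or in the opposite one.
In the first case $u$ and $v$ are good. In the second neither is good, and $(D,D^*)$
equals $(G_0,G_k)$ at $u$ and $(G_k,G_0)$ at $v$.

The edge graph of $\Delta$ is connected. So either all its vertices are good, which
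gives (1), or none is. In the latter case the unordered pair $\{D(v),D^*(v)\}$ is
constant. Moreover $\ol C$ misses $B$, since otherwise it would contain a vertex of
$\Delta$. This gives (2).
\end{proof}

\begin{Lemma}\label{le:halfturn}
Let $U$ be a disc around $y_C$ in $\Sigma$. There are face-preserving homeomorphisms
$\rho_C$ of $\Delta\times\Sigma$ and $h_C\colon\Delta\to\Delta'$ such that:
\begin{enumerate}
\item $\rho_C$ is the identity outside a compact subset of $(\Delta\sm B)\times U$;
\item $h_C=h_0$ on $B$;
\item $(h_C\times\mathrm{id})\circ\rho_C$ takes $Z\times\{y_C\}$ onto
$Z'\times\{y_C\}$, for each cell $Z\subset\ol C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (1) of Lemma~\ref{le:dichotomy}, take $\rho_C=\mathrm{id}$ and construct
$h_C$ by coning. Assume that we are in case (2). Write $g=\max g_j$, where $g_j$ is
the affine function that agrees with $g$ on the region $D_j$, and put
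$\lambda=g_1-g_2$. For small $\delta>0$, define
$$E_i=\{x\in\Delta\mid g_i(x)-g_j(x)\geq\delta\text{ for all }j\neq i\}\quad(i=1,2),
\qquad W=\ol{\Delta\sm(E_1\cup E_2)}.$$
Then $E_i$ is a convex neighborhood of $A_i$, and $C\subset W$. We may assume that
$|\lambda|>2\delta$ at the vertices of $\Delta$. The same then holds on $B$, since
each face in $B$ lies in one region. Define $\lambda'$, $W'$ and $E_i'\subset D_i'$
in the same way. Note that $E_1'$ contains $A_2'$, and $E_2'$ contains $A_1'$.

\smallskip\noindent{\bf The set $W$ is a slab.}
Consider the polytope $P=\Delta\cap\{\lambda\geq0\}$ and its convex subsets $E_1$ and
$\{\lambda\geq\delta\}$. A face of $P$ either lies in $\{\lambda=0\}$ and misses both
subsets, or has a vertex in $A_1$. In the second case it has a relative interior
point that is interior to both subsets. By induction on faces, we construct a
face-preserving homeomorphism of $P$ that fixes $\{\lambda=0\}$ and takes the first
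subset to the second. Given the map on the boundary of a face, extend it along the
rays from that interior point, linearly on the part of each ray inside the subset and
linearly on the rest. The extension is continuous because the subsets are convex.

Do the same on $\{\lambda\leq0\}$, and in $\Delta'$. After these face-preserving
changes of coordinates we have
$$E_1=\{\lambda\geq\delta\},\qquad W=\{|\lambda|\leq\delta\},\qquad
E_2=\{\lambda\leq-\delta\},$$
and similarly in $\Delta'$. Put $L=\Delta\cap\{\lambda=0\}$. The slab
$\{|\lambda|<2\delta\}$ contains no vertex of $\Delta$, so it can be identified with
$L\times(-2\delta,2\delta)$, compatibly with faces. Let $r\colon W\to W$ be the
reflection $\lambda\mapsto-\lambda$.

\smallskip\noindent{\bf The half turn.}
The open three-dimensional ball $(-2\delta,2\delta)\times U$ has a compactly
supported homeomorphism that restricts to $\lambda\mapsto-\lambda$ on the segment
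$[-\delta,\delta]\times\{y_C\}$. To construct one, rotate by $\pi$ about an axis
perpendicular to the segment, and let the angle decrease to zero near the boundary.
Let $\rho_C$ be the product of this map with the identity of $L$, extended by the
identity. It satisfies (1), and it acts on $W\times\{y_C\}$ by $r$.

\smallskip\noindent{\bf Comparison of $W$ and $W'$.}
In this paragraph we use the original coordinates. Let $Y$ be the union of
$D_1\cap D_2$ and the regions other than $D_1$ and $D_2$, and define $Y'$ likewise.
All vertices of $Y$ lie in $C$ and are good, so $Y$ and $Y'$ are combinatorially
equivalent. By Lemma~\ref{le:subdivision}, the polytope $D_i$ is simple at its
vertices in $Y$. Hence, for small $\delta$, the set $W\cap D_i$ is a collar on the
union of the walls of $D_i$. It is made of one combinatorial prism
$(D_i\cap D_j)\times[0,\delta]$ for each wall, namely the part on which $g_i-g_j$ is
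the least of the differences $g_i-g_l$, $l\neq i$. Coning thus gives a homeomorphism
$\kappa\colon W\to W'$. It respects the faces of $\Delta$ and the cells of $C$, and it
takes $W\cap E_i$ to $W'\cap E_i'$.

\smallskip
Define $h_C=\kappa\circ r$ on $W$, so that (3) holds. This map takes $W\cap E_1$ to
$W'\cap E_2'$. In the straightened coordinates, $E_1$ and $E_2'$ are the polytopes
cut from $\Delta$ and $\Delta'$ by half-spaces containing exactly the vertices $A_1$
and $A_1'$. They are therefore combinatorially equivalent. The map $h_C$ is already
defined on the cut facet, which misses $B$. Extend it over $E_1$ by coning, with
$h_C=h_0$ on $B\cap E_1$. Treat $E_2$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopal}]
We first choose a homeomorphism $\sigma\colon\Sigma\to\Sigma'$ of degree
$\eta\deg h_0$. At a fixed surface $F$, the product of the normal signs is
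$\deg h_0$. So $s_F=\eta\deg h_0$ for every $F$. If the genus is zero, any $\sigma$ of
this degree induces all the maps $\varphi_F$. If the genus is positive, $M$ is tall.
The projection $M\to\Sigma$ then identifies $H^1(\Sigma)$ with $H_T^1(M)$, and hence
with every $H^1(F)$. So all the $\varphi_F$ are one and the same ring isomorphism
$H^*(\Sigma')\to H^*(\Sigma)$. Every such isomorphism is induced by a homeomorphism,
which we take as $\sigma$. After an isotopy, $\sigma(y_C)=y_{C'}$ for all pages $C$.

Choose disjoint discs around the points $y_C$, and apply Lemma~\ref{le:halfturn} to
each. By the Alexander trick there is a continuous family of face-preserving
homeomorphisms $h_y\colon\Delta\to\Delta'$, for $y\in\Sigma$, all equal to $h_0$ on
$B$, with $h_y=h_0$ outside the discs and $h_{y_C}=h_C$. Let $h$ be the composite of
all the $\rho_C$, followed by
$$(x,y)\mapsto(h_y(x),\sigma(y)).$$
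Then $h$ descends to a homeomorphism $Q\to Q'$ of degree $\eta$. It takes each cell,
and the preimage of each face of $\Delta$, to its partner. By
Proposition~\ref{prop:lift} it lifts to an equivariant homeomorphism $f$. On each
fixed surface $f$ equals $\sigma$. So $f^*$ and $\varphi$ agree after restriction to
$M^T$. This restriction is injective, so $f^*=\varphi$.
\end{proof}

For Parts (A), (B) and (C) of Theorem~\ref{thm:main}, it remains to check that
$\varphi$ is polytopal.

\subsection*{Proof of Part (A) of Theorem~\ref{thm:main}}
A complexity one space is tall exactly if there is a fixed surface over every vertex.
So the preimage of each edge of $\Delta$ contains two fixed surfaces. By
Proposition~\ref{prop:data}, each edge of $\Delta'$ that has a fixed surface at one
end also has one at the other. Hence $M'$ is tall. For a tall space, the preimages of
the facets are the isotropy submanifolds of codimension two that are fixed by a
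circle. These correspond under $\varphi$. \qed

\subsection*{Proof of Part (B) of Theorem~\ref{thm:main}}
Let $N$ be a four-dimensional isotropy submanifold of complexity one. The normal
weights of its generic stabilizer are distinct even up to sign, so the normal signs
are constant along $N$. The product $\tau$ of the two tangential signs is therefore
the same at all fixed components in $N$. If $\tau=-1$, the non-extremal fixed points
of $N$ correspond to the isolated extrema of $N'$. Now $b_2(N)$ is the number of
non-extremal fixed points plus the number of fixed surfaces, so $b_2(N)=2$. If
$\tau=1$, the two extrema of $N$ correspond to those of $N'$, in the same order or in
the opposite one. So the four tangential signs at the extrema are equal.

Together with Lemma~\ref{le:product}, this shows that two weight lines joined in the
definition of indecomposability have the same sign. So at one vertex of $\Delta$ all
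$n$ signs are equal.

We claim that the number of negative signs is the same at all vertices. Let $N$ be
the preimage of an edge, and choose $\zeta\in\ft$ such that $N$ is the minimum of
$\langle\Phi,\zeta\rangle$. At either end of the edge, the number of negative normal
signs is half the index of $\langle\Phi',\zeta\rangle$ along $N'$. The numbers of
negative tangential signs also agree. This is clear if $N$ is a sphere, and was shown
above if $\dim N=4$. The claim follows.

Thus all signs at all vertices are equal. For every $\zeta$, the partner of the
minimum of $\langle\Phi,\zeta\rangle$ is then the minimum of
$\langle\Phi',\pm\zeta\rangle$, with a sign independent of $\zeta$. So $\varphi$ is
polytopal. \qed

\subsection*{Proof of Parts (C) and (D) of Theorem~\ref{thm:main}}
If $\varphi$ preserves $c_1^T$, then at each isolated fixed point the weights with
$\eps_i=-1$ sum to zero. The set of such $i$ is therefore empty or is the support of
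$\xi$. This gives (P), and proves (C).

For (D), fix $M$ and let $(M',\varphi)$ vary. By Proposition~\ref{prop:data}, the
restriction of $\varphi(c_1^T(M'))$ to the isolated fixed points of $M$ takes only
finitely many values. The argument just given uses only this restriction. So two
spaces that give the same value are equivariantly homeomorphic. \qed

\subsection*{Proof of Part (E) of Theorem~\ref{thm:main}}
The space $M'$ is tall, and corresponding fixed components have equal moment values.
So corresponding cells have equal images, and all their edges have positive sign. At
an isolated fixed point, every weight with $\xi_i=0$ is tangent to such an edge.
Unless the point is a Hopf point, so is some weight with $\xi_i\neq0$. By (P), the
complex isotropy representations agree at the isolated fixed points, and hence along
all cells. So $K$ and $K'$ are isomorphic as skeletons, in the sense of \cite{KT14}.
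By Proposition~\ref{prop:flat}, both paintings are constant on each page and take
distinct values on distinct pages. They are therefore equivalent.

Both symplectic volumes are positive, so $\eta=1$. The integrals of the powers of
$[\omega-\Phi]$ then show that the Duistermaat--Heckman measures are equal. Tall
complexity one spaces with the same genus, the same Duistermaat--Heckman measure and
equivalent paintings are isomorphic \cite[Theorem~1]{KT03}. \qed

\section{Complexity one spaces that are not K\"ahler: Proof of Theorem~\ref{thm:counter}}

For a tall space, the {\bf painting} is the projection $K\to\Sigma$ given by a
trivialization. We use the following case of the first existence theorem of
\cite{KT14}.

\begin{Theorem}[Karshon--Tolman]\label{thm:exist}
Let $M_0$ be a tall complexity one space such that $\Phi$ is injective on $K$. Then
every homotopy class of maps $K\to\Sigma$ contains the painting of a tall complexity
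one space with the same genus, moment polytope, Duistermaat--Heckman measure and
skeleton as $M_0$. Here the skeleton is $K$, together with its moment map and its
isotropy representations.
\end{Theorem}

Let $n=3$ and let $\Sigma$ be an elliptic curve with a point $y$. Let $T^2$ act on the
first two factors of $\CP^1\times\CP^1\times\Sigma$. Blow up the two curves
$\{0,\infty\}\times\CP^1\times\{y\}$, and then the proper transforms of
$\CP^1\times\{0,\infty\}\times\{y\}$. Give the resulting projective threefold $M_0$ an
invariant K\"ahler form.

Near the fiber over $y$, the manifold $M_0$ is toric. The components of that fiber
correspond to the rays $(0,0,1)$, $(\pm1,0,1)$ and $(0,\pm1,1)$. They all have
multiplicity one, so all stabilizers are connected. The polytope $\Delta$ is a
rectangle, with a fixed torus over each vertex. The set $K$ embeds in $\Delta$ as the
boundary of a smaller rectangle, together with four diagonal {\bf legs} that run from
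its corners to the two horizontal edges of $\Delta$. There are eight isolated fixed
points. Up to reflecting the coordinates, the weights at a corner $p$ and at the end
$q$ of its leg are
\begin{equation}\label{eq:weights}
p:\ -e_1,\ -e_2,\ e_1+e_2,\qquad\qquad q:\ e_1,\ -e_1,\ -e_1-e_2 .
\end{equation}
For $k\geq1$, Theorem~\ref{thm:exist} gives a space $M_k$ whose painting takes the
loop $\gamma$ around the small rectangle to $k$ times a primitive class in
$H_1(\Sigma)$. For general $n$ we use $M_k\times\CP^{n-3}$, with the toric action on
the second factor. The spaces of Theorem~\ref{thm:counter} are those with
$k=0,3,9,27,\dots$. Part (A) holds for $k=0$.

\subsection*{Proof of Part (B) of Theorem~\ref{thm:counter}}
By the K\"unneth formula we may take $n=3$. The stabilizers are connected and
$H_T^*(M_k;\Z)$ is free. So by \cite{FP}, as in \cite[\S6]{HK}, this algebra consists
of the classes on $M_k^T$ that extend over the union of the orbits of dimension at
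most one. That union is made of eight spheres and the preimages of the four edges of
$\Delta$. These pieces meet only in fixed components, so a class extends over the
union exactly if it extends over each piece.

Identify all fixed tori with $\Sigma$ by the trivialization. The condition imposed by
a sphere depends only on its weight. The preimage of an edge is a Hamiltonian
$S^1$-manifold of dimension four. Its decorated graph is determined by the skeleton
and the Duistermaat--Heckman measure, and so does not depend on $k$. By
\cite{Karshon}, in the form stated in \cite[\S2]{HKT}, the preimages in $M_0$ and
$M_k$ are isomorphic by a map that is isotopic to the identity on the minimal torus.
That map also induces the identity on the cohomology of the maximal torus, because
$H^1$ of the four-manifold is pulled back from $\Sigma$.

Hence $H_T^*(M_k;\Z)$ and $H_T^*(M_0;\Z)$ are the same subalgebra of the cohomology of
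the fixed set. The moment values, areas, weights and normal degrees of the fixed
components agree. So $[\omega-\Phi]$ and the equivariant Chern classes agree too.
\qed

\subsection*{Proof of Part (C) of Theorem~\ref{thm:counter}}
Let $X$ be a closed oriented $2n$-manifold. For $x\in H^{2n-4}(X;\C)$, let $J(x)$ be
the set of non-trivial rank one local systems
$L\in\operatorname{Hom}(H_1(X),\C^\times)$ for which the pairing
$$H^2(X;L)\times H^2(X;L^{-1})\to\C,\qquad (a,b)\mapsto\int_X xab$$
is degenerate. Let $\nu(X)$ be the largest number of connected components of any
$J(x)$. This is a homotopy invariant. We will show that
\begin{equation}\label{eq:nu}
\nu(M_0\times\CP^{n-3})\leq1,\qquad
k\leq\nu(M_k\times\CP^{n-3})\leq2k\quad\text{for }k\geq1 .
\end{equation}

Put $M=M_k$. The inclusion of each fixed torus is an isomorphism on $H_1$, so these
tori have no cohomology with coefficients in a non-trivial $L$. For a generic
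component of $\Phi$, the tori have indices $0,2,2,4$. By Poincar\'e duality, four of
the isolated fixed points then have index two, and four have index four. So $H^2(M;L)$
and $H^4(M;L)$ have dimension four, and the other groups vanish. In particular
$H^2(M\times\CP^{n-3};L)=H^2(M;L)$, and integration over $\CP^{n-3}$ reduces
\eqref{eq:nu} to the case $n=3$.

It also follows that $H_T^*(M;L)$ is free, so that $H^2(M;L)=H_T^2(M;L)$ injects into
the cohomology of the isolated fixed points. A class $a$ thus has values
$a(p)\in\ft^*\otimes L_p$. After parallel transport, its values at the two poles of a
sphere are congruent modulo the weight of that sphere. At the end $q$ of a leg,
$a(q)$ is a multiple of $e_1$. Indeed, $\ker e_1$ fixes the preimage $N$ of the
horizontal edge through $q$, and $H^0(N;L)=0$.

These conditions determine $a(q)$ from the value at the adjacent corner, and leave a
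four-dimensional space of solutions. This space must be all of $H_T^2(M;L)$. It has a
basis $a_1,\dots,a_4$, in which $a_i$ is supported on the $i$th side of the small
rectangle and the two legs attached to that side. We trivialize $L$ on this tree, and
normalize $a_i$ so that its value at either corner is the weight of the other side
there. In the notation of \eqref{eq:weights}, the values at $(p,q)$ are then
$(-e_2,e_1)$ for the horizontal side and $(-e_1,-e_1)$ for the vertical side. Let
$b_1,\dots,b_4$ be the basis for $L^{-1}$ defined by the dual trivializations.

We compute $G_{ij}=\int_M xa_ib_j$ by the ABBV formula, using an equivariant extension
of $x$. The diagonal entries do not depend on $L$. The entries for opposite sides
vanish. For adjacent sides, the entries $G_{i,i+1}$ and $G_{i+1,i}$ are $t_i$ and
$t_i^{-1}$ times one and the same number, which up to sign is
$$\frac{x(p)\,e_1e_2}{e_1e_2(e_1+e_2)}-\frac{x(q)\,e_1^2}{e_1^2(e_1+e_2)}
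=\frac{x(p)-x(q)}{e_1+e_2}=\pm\int_{S_i}x .$$
Here $S_i$ is the sphere over the leg common to the two sides, and $t_i$ compares the
two trivializations of $L$ on that leg. The product $t=t_1t_2t_3t_4$ is
$L(\gamma)^{\pm1}$. In the expansion of $\det G$, only the two cyclic permutations
give terms that depend on $L$. So
$$\det G=A(x)\pm(t+t^{-1})\prod_{i=1}^4\int_{S_i}x ,$$
where $A(x)$ does not depend on $L$.

If $k=0$, or if the product of the integrals vanishes, then $J(x)$ is empty or is all
of $(\C^\times)^2\sm\{1\}$. Now let $k\geq1$, and suppose that the product is
non-zero, as it is for $x=[\omega]$. Then $J(x)$ is the union of one or two level sets
of $L\mapsto L(\gamma)$, with the trivial system removed. Each level set is a disjoint
union of $k$ copies of $\C^\times$. This proves \eqref{eq:nu}. The values of $\nu$ for
$k=0,3,9,27,\dots$ are therefore distinct. \qed

\begin{thebibliography}{99}

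\bibitem{AB} M.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
Topology {\bf 23} (1984), 1--28.

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques
\'equivariantes. Formule de localisation en cohomologie \'equivariante},
C. R. Acad. Sci. Paris {\bf 295} (1982), 539--541.

\bibitem{CKT} I.~Charton, L.~Kessler and S.~Tolman, \emph{K\"ahler complexity one
Hamiltonian $T$-manifolds have trivial paintings}, preprint, 2026.

\bibitem{FP} M.~Franz and V.~Puppe, \emph{Exact cohomology sequences with integral
coefficients for torus actions}, Transform. Groups {\bf 12} (2007), 65--76.

\bibitem{FGIL} X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li, \emph{Cohomological
non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{GKM manifolds are not
rigid}, arXiv:2007.13620.

\bibitem{GKZ6} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{The GKM
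correspondence in dimension 6}, arXiv:2210.01856.

\bibitem{HS} A.~Haefliger and \'E.~Salem, \emph{Actions of tori on orbifolds},
Ann. Global Anal. Geom. {\bf 9} (1991), 37--59.

\bibitem{HK} T.~Holm and L.~Kessler, \emph{The equivariant cohomology of complexity
one spaces}, arXiv:1512.09297.

\bibitem{HK2} T.~Holm and L.~Kessler, \emph{Equivariant cohomology of a
complexity-one four-manifold is determined by combinatorial data}, arXiv:1912.05647.

\bibitem{HKT} T.~Holm, L.~Kessler and S.~Tolman, \emph{Equivariant cohomological
rigidity for four-dimensional Hamiltonian $S^1$-manifolds}, arXiv:2412.14310.

\bibitem{IS} N.~Ilten and H.~S\"u\ss, \emph{Polarized complexity-1 $T$-varieties},
Michigan Math. J. {\bf 60} (2011), 561--578.

\bibitem{Karshon} Y.~Karshon, \emph{Periodic Hamiltonian flows on four dimensional
manifolds}, Mem. Amer. Math. Soc. {\bf 141} (1999), no.~672.

\bibitem{KT01} Y.~Karshon and S.~Tolman, \emph{Centered complexity one Hamiltonian
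torus actions}, Trans. Amer. Math. Soc. {\bf 353} (2001), 4831--4861.

\bibitem{KT03} Y.~Karshon and S.~Tolman, \emph{Complete invariants for Hamiltonian
torus actions with two dimensional quotients}, J. Symplectic Geom. {\bf 2} (2003),
25--82.

\bibitem{KT14} Y.~Karshon and S.~Tolman, \emph{Classification of Hamiltonian torus
actions with two-dimensional quotients}, Geom. Topol. {\bf 18} (2014), 669--716.

\bibitem{KT20} Y.~Karshon and S.~Tolman, \emph{Topology of complexity one quotients},
Pacific J. Math. {\bf 308} (2020), 333--346.

\bibitem{Masuda} M.~Masuda, \emph{Equivariant cohomology distinguishes toric
manifolds}, Adv. Math. {\bf 218} (2008), 2005--2012.

\bibitem{Sjamaar} R.~Sjamaar, \emph{Holomorphic slices, symplectic reduction and
multiplicities of representations}, Ann. of Math. (2) {\bf 141} (1995), 87--129.

\end{thebibliography}

\end{document}
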